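\documentclass[journal,letterpaper,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\head}[1]{\par\smallskip\noindent\textbf{#1}\ }

\title{List-decoding of Mahdavifar--Vardy Subspace Codes with Ordinary Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subspace codes protect random network coding against errors and erasures.
Mahdavifar and Vardy built such codes from linearized polynomials and proved
that they can be decoded, with list size $L$, up to the normalized radius
$$
L-\frac{L(L+1)}{2}R^*,
$$
where $R^*$ is the packet rate. Their proof rebuilds Sudan's method, including
the bound on the number of roots and the root-finding algorithm, in a
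noncommutative ring.

We show that nothing has to be rebuilt. In suitable coordinates, one Gaussian
elimination turns the received subspace into a system of congruences between
ordinary polynomials over the base field, and Sudan's argument applies
unchanged. The code, the list size and the bound on errors and erasures stay
the same. A one-line identity reduces the original decoder to the same
argument, so the theorem is also obtained exactly as it was stated.
\end{abstract}

\begin{IEEEkeywords}
list-decoding, subspace codes, operator channel, row echelon form,
Sudan's algorithm
\end{IEEEkeywords}

\section{Introduction}

\IEEEPARstart{A}{} list-decoder may return several candidates for the message,
and in exchange it tolerates more noise than a unique decoder. For
Reed--Solomon codes, Sudan \cite{S} achieved this by fitting a bivariate
polynomial to the received word and showing that the message is one of its
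roots.

In random network coding, the nodes forward unknown linear combinations of the
packets they receive. Koetter and Kschischang \cite{KK} therefore encode a
message as a subspace. The network may remove $\rho$ of its dimensions
(erasures) and add $t$ others (errors). Mahdavifar and Vardy constructed a code
$\mathcal{C}_q(k,n,m,L)$ for this setting, which maps $k$ symbols of $\Fq$ to an
$n$-dimensional subspace. Their main theorem \cite[Theorem~15]{MV} says that
their decoder, called algorithm~C, returns at most $L$ messages, among them the
transmitted one, whenever
\begin{equation}\label{radius}
L\rho+t\;\le\; nL-\frac{L(L+1)}{2}\cdot\frac{k-1}{m}-\frac1m .
\end{equation}
The difficulty faced in \cite{MV} is that linearized polynomials do not commute
under composition. The proof rests on seven auxiliary results, and on five more
for a linearized root-finding algorithm.

In this paper we avoid that difficulty. Section~\ref{sec:prior} recalls the code
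and its decoder, and Section~\ref{sec:sudan} recalls Sudan's argument for
ordinary polynomials. In Section~\ref{sec:base} we observe that, after a change
of coordinates, every codeword has a block diagonal generator matrix. It is then
enough to bring the received subspace to row echelon form, keep the first
nonzero block of each row, and interpolate. This decodes up to \eqref{radius}
with no linearized polynomials, no conjugate interpolation points and no
arithmetic in an extension field.

In Section~\ref{sec:original} we show that algorithm~C, too, computes the roots
of an ordinary bivariate polynomial, and we deduce \cite[Theorem~15]{MV} in its
original form. These two sections can be read independently. Each adds one short
lemma to Sudan's argument. Section~\ref{sec:discussion} compares the result with
the original proof.

\section{Prior Work}\label{sec:prior}

This section fixes the channel, the code and the decoder, and then describes the
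earlier work closest to ours. Dimensions and spans are taken over $\Fq$.

\head{Definition 1 \cite{KK}.}
An operator channel takes an $n$-dimensional subspace $V$ of an ambient space $W$
to a subspace $U$ of $W$. It makes $\rho$ \emph{erasures} and $t$ \emph{errors}
if $U$ is the direct sum of a subspace $V'\subseteq V$ of dimension $n-\rho$ and
a space of dimension $t$. We write $d=\dim U=n-\rho+t$.

\smallskip
Fix positive integers $k,n,m,L$ with $n\mid q-1$ and $k\le nm$. Let
$\F=\F_{q^{nm}}$, and let $\gamma^{q^j}$, $0\le j<nm$, be a normal basis of $\F$
over $\Fq$. Let $e_1,\dots,e_n$ be the $n$-th roots of unity in $\Fq$, and put
\begin{equation}\label{alpha}
\alpha_i=\sum_{r=0}^{n-1}e_i^{-r}\gamma^{q^{mr}},\qquad 1\le i\le n .
\end{equation}
These elements are independent, since $(e_i^{-r})$ is a Vandermonde matrix. The
ambient space is $W=\langle\alpha_1,\dots,\alpha_n\rangle\oplus\F^L$, and its
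vectors are written $y=(y_0,\dots,y_L)$.

A \emph{linearized polynomial} has the form $\sum_j a_jX^{q^j}$ with $a_j\in\F$.
It acts $\Fq$-linearly on $\F$, and its \emph{$q$-degree} is the largest $j$ with
$a_j\ne0$. As in \cite{MV}, $\otimes$ denotes composition and $A^{\otimes l}$ is
the $l$-fold composite of $A$, with $A^{\otimes0}=X$.

\head{Definition 2 \cite{MV}.}
For $\bu\in\Fq^k$, let $f_{\bu}(X)=\sum_{j=0}^{k-1}u_jX^{q^j}$. The code
$\mathcal{C}_q(k,n,m,L)$ encodes $\bu$ as
$$
V=\bigl\{\bigl(x,f_{\bu}(x),\dots,f_{\bu}^{\otimes L}(x)\bigr):
x\in\langle\alpha_1,\dots,\alpha_n\rangle\bigr\}.
$$
Its packet rate is $R^*=k/(nm)$.

\smallskip
The decoder knows $d$, and computes from it
\begin{equation}\label{omega}
\omega=\left\lceil\frac{md+1}{L+1}+\frac{L(k-1)}{2}\right\rceil .
\end{equation}

\head{List-decoding Algorithm C \cite{MV}:}
\begin{enumerate}
\item \emph{Interpolation points:} Choose a basis of $U$. Form the points
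$(y_0^{q^h},\dots,y_L^{q^h})$ for every $y$ in the basis and $0\le h<m$.
\item \emph{Interpolation:} Find linearized polynomials $A_0,\dots,A_L$, not all
zero, with $A_l$ of $q$-degree less than $\omega-(k-1)l$, such that at each of
these points
\begin{equation}\label{condC}
\sum_{l=0}^{L}A_l\bigl(y_l^{q^h}\bigr)=0 .
\end{equation}
\item \emph{Factorization:} Output every $\bv\in\Fq^k$ for which
$\sum_l A_l\otimes f_{\bv}^{\otimes l}$ is the zero polynomial.
\end{enumerate}
The last step is carried out in \cite{MV} by a linearized version, called LRR,
of the Roth--Ruckenstein algorithm \cite{RR}.

Later treatments \cite{XLYS,PRLS} speed up the interpolation step and remain in
the noncommutative ring. For a closely related code, Guruswami, Narayanan and
Wang \cite{GNW}, building on \cite{MV10}, split the received space into one piece
for each $\alpha_i$. This is the nearest precedent for Section~\ref{sec:base}.
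It requires $\rho=0$, because a single erasure can remove every one of the
transmitted basis vectors. We deal with erasures by using pivots, as Etzion and
Silberstein \cite{ES} do when they bound the subspace distance by a Hamming
distance. Interpolation subject to congruences is familiar from Chinese remainder
codes \cite{GRS}.

The correspondence between linearized and ordinary polynomials over $\Fq$ is due
to Ore \cite{O}; see also \cite[Section~3.4]{LN}. Mahdavifar and Vardy themselves
use it to define multiplicities for a modified code \cite{MV11}. None of these
tools is new. Our contribution is the way they are combined to prove the theorem.

\section{Sudan's Argument}\label{sec:sudan}

Here we collect the part of the proof that has nothing to do with subspaces. Let
$K$ be $\Fq$ or $\F$, and let $K[T,Y]$ be the usual commutative polynomial ring.
Call
$$
Q(T,Y)=\sum_{l=0}^{L}Q_l(T)\,Y^l\in K[T,Y]
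$$
\emph{admissible} if $Q\neq0$ and $\deg Q_l<\omega-(k-1)l$ for all $l$, where
$\deg0=-\infty$. A \emph{root} of $Q$ is a polynomial $g\in\Fq[T]$ with
$Q(T,g(T))=0$. For the transmitted message $\bu$, put
$$
f(T)=\sum_{j=0}^{k-1}u_jT^j,\qquad E(T)=Q\bigl(T,f(T)\bigr).
$$

\begin{lemma}\label{lem:sudan}
Any $md$ homogeneous linear equations over $K$ in the coefficients of $Q$ have an
admissible solution. Every admissible $Q$ has at most $L$ roots, and it satisfies
$\deg E<m(n-\rho)$ if \eqref{radius} holds.
\end{lemma}

\begin{IEEEproof}
The number of unknown coefficients is at least
$(L+1)\omega-\binom{L+1}{2}(k-1)$, which exceeds $md$ by \eqref{omega}. This gives
the first claim. The second holds because $Q$ is a nonzero polynomial of degree at
most $L$ in $Y$ over the integral domain $K[T]$. Finally, since $d=n-\rho+t$,
inequality \eqref{radius} can be written as
$$
\frac{md+1}{L+1}+\frac{L(k-1)}{2}\le m(n-\rho).
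$$
The right side is an integer, so $\deg E<\omega\le m(n-\rho)$.
\end{IEEEproof}

The roots of degree less than $k$ are found by the recursion of Roth and
Ruckenstein \cite{RR}. Divide $Q$ by the largest power of $T$ that divides it, so
that $Q(0,Y)\ne0$. For $c\in\Fq$, the polynomial $c+Tg$ is a root of $Q$ exactly
when $g$ is a root of $Q(T,c+TY)$, and this forces $Q(0,c)=0$. It therefore
suffices to branch over the zeros $c\in\Fq$ of $Q(0,Y)$, to repeat until $k$
coefficients have been chosen, and to test each candidate.

All that a decoder needs, then, is $md$ linear equations that force $E$ either to
vanish or to have degree at least $m(n-\rho)$.

\section{List-decoding over the Base Field}\label{sec:base}

We first rewrite the codewords in block form. The required equations are then
read off from an echelon basis of $U$.

\subsection{Encoding and Decoding}

Identify $\F$, as a vector space, with $\Fq[T]/(T^{nm}-1)$ by sending
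$\gamma^{q^j}$ to $T^j$. Raising to the power $q$ becomes multiplication by $T$,
so applying $f_{\bu}^{\otimes l}$ becomes multiplication by $f^l$.

The modulus $T^{nm}-1$ is the product of the pairwise coprime polynomials
$M_i=T^m-e_i$. By the Chinese remainder theorem, we may write $y\in W$ as a row of
$n$ \emph{blocks} over $\Fq$, the $i$-th of which lists the coefficients of
$(y_0,\dots,y_L)\bmod M_i$. A nonzero vector \emph{starts} in its first nonzero
block.

By \eqref{alpha}, we have $\alpha_j\equiv\sum_r(e_i/e_j)^r\pmod{M_i}$. This sum is
$0$ for $i\ne j$. For $i=j$ it is $n$, which is nonzero in $\Fq$. Hence
\begin{equation}\label{blocks}
\begin{split}
V&=\bigl\{(c_1w_1\mid\cdots\mid c_nw_n):c_1,\dots,c_n\in\Fq\bigr\},\\
w_i&=(1,f,\dots,f^L)\bmod M_i .
\end{split}
\end{equation}

\head{List-decoding Algorithm D:}
\begin{enumerate}
\item \emph{Elimination:} Compute a basis of $U$ that is in row echelon form in
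the block coordinates.
\item \emph{Interpolation:} Find an admissible $Q\in\Fq[T,Y]$ such that every
basis vector $y$ satisfies
\begin{equation}\label{condD}
\sum_{l=0}^{L}Q_l\,y_l\equiv0\pmod{M_i},
\end{equation}
where $i$ is the block in which $y$ starts.
\item \emph{Factorization:} Output the coefficient vectors of the roots of $Q$ of
degree less than $k$.
\end{enumerate}

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:divides}
At least $n-\rho$ of the polynomials $M_i$ divide $E$.
\end{lemma}

\begin{IEEEproof}
Suppose that $y\in V'$ starts in block $i$, and expand $y$ in the echelon basis of
$U$. No basis vector that occurs starts before block $i$, since the leftmost pivot
that occurs cannot cancel. Those that start in block $i$ satisfy \eqref{condD},
and those that start later are zero modulo $M_i$. So $y$ satisfies \eqref{condD}.
Its $i$-th block is $c_iw_i$ with $c_i\ne0$, and therefore \eqref{condD} says that
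$M_i$ divides $E$.

It remains to find vectors of $V'$ that start in $n-\rho$ different blocks. An
echelon basis of $V'$ in the coordinates $(c_1,\dots,c_n)$ of \eqref{blocks}
consists of such vectors.
\end{IEEEproof}

\begin{theorem}\label{thm:D}
Algorithm D outputs at most $L$ messages. If \eqref{radius} holds, then $\bu$ is
one of them.
\end{theorem}

\begin{IEEEproof}
Each of the $d$ congruences \eqref{condD} amounts to $m$ linear equations over
$\Fq$. By Lemma~\ref{lem:sudan}, $Q$ exists and has at most $L$ roots. By
Lemma~\ref{lem:divides} and the coprimality of the $M_i$, a polynomial of degree
$m(n-\rho)$ divides $E$. Under \eqref{radius} we have $\deg E<m(n-\rho)$. Thus
$E=0$, which means that $f$ is a root of $Q$.
\end{IEEEproof}

\subsection{Code parameters}

We have changed only the coordinates, so the code, the ambient space and the rate
are those of \cite{MV}. Since $\binom{L+1}{2}\ge1$, condition \eqref{radius} holds
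whenever
$$
\frac{L\rho+t}{n}\le L-\frac{L(L+1)}{2}R^* .
$$
The proof uses only that the $M_i$ are pairwise coprime and of degree $m$. If
\eqref{blocks} is taken as the definition of the code, then Theorem~\ref{thm:D}
holds for any $n$ such polynomials, whether or not $n$ divides $q-1$.

\section{The Original Decoder}\label{sec:original}

We now return to algorithm C. Its equations differ from \eqref{condD}, but
Lemma~\ref{lem:sudan} applies to them as well, with $K=\F$.

\subsection{Decoding with ordinary polynomials}

For $P=\sum_jp_jT^j\in\F[T]$, write $\widehat P=\sum_jp_jX^{q^j}$, so that
$f_{\bu}=\widehat f$. Then
\begin{equation}\label{ore}
\widehat P\otimes\widehat g=\widehat{Pg}
\qquad\text{for } P\in\F[T],\ g\in\Fq[T].
\end{equation}
Indeed, both sides are additive in $P$ and in $g$, and
$a(bX^{q^j})^{q^i}=abX^{q^{i+j}}$ for $a\in\F$ and $b\in\Fq$. This is Ore's rule.
What matters here is that only the \emph{inner} polynomial needs to have its
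coefficients in $\Fq$.

Write $A_l=\widehat{Q_l}$ and $Q=\sum_lQ_lY^l$. Step~2 of algorithm~C asks for an
admissible $Q\in\F[T,Y]$ subject to the $md$ linear equations \eqref{condC}. By
\eqref{ore},
\begin{equation}\label{dictionary}
\sum_{l=0}^{L}A_l\otimes\widehat g^{\,\otimes l}=\widehat{Q(T,g)}
\qquad\text{for } g\in\Fq[T].
\end{equation}
So step~3 asks precisely for the roots of $Q$ of degree less than $k$.

\head{Remark.}
In this notation, LRR is the recursion of Section~\ref{sec:sudan} and needs no
separate analysis. Its substitution of $Y^q+cX$ for $Y$ is the substitution of
$c+TY$. Its extraction of $q^s$-th roots is division by $T^s$, followed by an
automorphism of $\F$ applied to the coefficients. That automorphism fixes $\Fq$,
so it changes neither the zeros of $Q(0,Y)$ in $\Fq$ nor the roots of $Q$.

\subsection{Correctness of the algorithm}

\begin{lemma}\label{lem:zeros}
The polynomial $\widehat E$ has at least $q^{m(n-\rho)}$ zeros in $\F$.
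\end{lemma}

\begin{IEEEproof}
Let $B$ be the space of first coordinates of the vectors of $V'$. A vector of $V$
is determined by its first coordinate, so $\dim B=n-\rho$. By linearity,
\eqref{condC} holds for all $y\in U$ and $0\le h<m$. If $y\in V'$ has first
coordinate $x$, then $y_l^{q^h}=f_{\bu}^{\otimes l}(x^{q^h})$, because $f_{\bu}$
has coefficients in $\Fq$. By \eqref{dictionary}, equation \eqref{condC} then reads
$\widehat E(x^{q^h})=0$. Hence $\widehat E$ vanishes on
$$
B+B^q+\dots+B^{q^{m-1}}.
$$
By \eqref{alpha}, $B^{q^h}$ lies in the span of the basis elements $\gamma^{q^j}$
with $j\equiv h\pmod m$. The sum is therefore direct, and its dimension is
$m(n-\rho)$.
\end{IEEEproof}

\begin{theorem}[{\cite[Theorem 15]{MV}}]\label{thm:C}
Whatever choices are made in its first two steps, algorithm C outputs at most $L$
messages. If \eqref{radius} holds, then $\bu$ is one of them.
\end{theorem}

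\begin{IEEEproof}
By Lemma~\ref{lem:sudan}, $Q$ exists and has at most $L$ roots. Under
\eqref{radius}, the same lemma shows that the degree of $\widehat E$ is less than
$q^{m(n-\rho)}$. By Lemma~\ref{lem:zeros}, $\widehat E=0$. Thus $E=0$, and $f$ is a
root of $Q$.
\end{IEEEproof}

\section{Discussion and Conclusions}\label{sec:discussion}

We have proved the theorem of Mahdavifar and Vardy with ordinary polynomials. The
proof of Theorem~\ref{thm:D} shares only the count of unknowns and degrees with
\cite{MV}. The proof of Theorem~\ref{thm:C} also keeps their count of the zeros of
a linearized polynomial, on which the definition of algorithm~C is based. The
identity \eqref{ore} replaces their commutation lemma, their inductive bound on the
number of roots, and the five results of their appendix. A look at exponents modulo
$m$ replaces their Lemmas 10 and 12, on a new basis of $\F$ and on the disjointness
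of conjugate spaces.

Both decoders are efficient. For this purpose alone we quote
\cite[Proposition~6.4]{RR}: on a nonzero polynomial of degree at most $L$ in $Y$,
the recursion of Section~\ref{sec:sudan} makes at most $kL$ recursive calls, even
if it branches over all zeros in $K$. The other steps are linear algebra, so the
running time is polynomial in $n$, $m$, $L$ and $q$. Puchinger \emph{et al.}\
\cite{PRLS} pointed out that no such bound on the calls had been proved for LRR. By
the remark in Section~\ref{sec:original}, the classical bound applies to it
directly. The two interpolation systems have the same size, but that of algorithm~D
is over $\Fq$ and that of algorithm~C is over $\F_{q^{nm}}$.

Finally, the theorem contains a case of Sudan's. Take $m=1$, and let $U$ be spanned
by $n$ vectors, the $i$-th of which has $(1,z_i,\dots,z_i^L)$ in block $i$ and zeros
elsewhere. Then $\rho=t$ counts the indices with $z_i\ne f(e_i)$, and \eqref{condD}
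reads $Q(e_i,z_i)=0$. This is Sudan's decoder for the Reed--Solomon code with
evaluation points $e_1,\dots,e_n$. Any proof must cover this case, and the general
one requires in addition only a change of coordinates and a row echelon form.

\end{document}
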